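\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{deff}[theorem]{Definition}

\begin{document}
\thispagestyle{empty}

\noindent{\large\bf Two-term asymptotics for the deviation and hole
probabilities of Gaussian random holomorphic functions on $\C^n$}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract}\par
We study the zero hypersurface of the flat Gaussian random holomorphic
function on $\C^n$, $n\geq 2$. The logarithm of the probability that its
volume in a ball of radius $r$ falls short of the mean, or exceeds it, by a
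given proportion is computed with an error $O(r^{2n})$. The terms of order
$r^{2n+2}$ and $r^{2n}\log r$ are both explicit, and the second comes from a
quantitative form of the Hartogs phenomenon. The estimate is uniform down to
volume zero, where it shows that the hole probability is
$\exp\big(-\frac{e^{n+1}}{(n-1)!(n+1)^2}r^{2n+2}
+\frac{(2n-1)e^n}{n!}r^{2n}\log r+O(r^{2n})\big)$.

\section{Introduction}

The zero set of the random entire function
$$\psi_\omega(z)=\sum_{j\in\N^n}\omega_j\frac{z^j}{\sqrt{j!}},\qquad z\in\C^n,$$
where the $\omega_j$ are independent standard complex Gaussians, is spread
very evenly. This paper measures how unlikely it is that a large ball contains
too little of this set, too much of it, or none of it.

In one variable, Sodin and Tsirelson \cite{ST} showed that the logarithm of
the hole probability is of order $-r^4$. Nishry \cite{Ni} proved that it is
$-\frac{e^2}{4}r^4+O(r^{18/5})$. Nazarov, Sodin and Volberg \cite{NSV} found
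the exponents for fluctuations of all polynomial sizes, and Ghosh and Nishry
\cite{GN} found the leading constant for deviations proportional to the mean.

In $n$ variables, Zrebiec \cite{Zr} proved that a proportional deviation has
probability at most $e^{-cr^{2n+2}}$, and that the hole probability lies
between $e^{-c_2r^{2n+2}}$ and $e^{-c_1r^{2n+2}}$. Estimates of this kind were
obtained for positive line bundles by Shiffman, Zelditch and Zrebiec
\cite{SZZ}, and for the unit ball by Buckley, Massaneda and Pridhnani
\cite{BMP}. Zhu \cite{Zh} computed leading asymptotics for the probability
that an $SU(n+1)$ polynomial has no zeros in a polydisc. Our purpose is to go
past the leading order in both of Zrebiec's theorems.

For an entire function $f$ and $\zeta$ in the unit sphere $S$, write
$f_\zeta(\lambda)=f(\lambda\zeta)$. The unintegrated counting function $n_f(r)$
is the average over $\zeta$ of the number of zeros of $f_\zeta$ in
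$|\lambda|<r$. Equivalently, it is the volume of the zero set in $B(0,r)$
divided by the volume of a central complex hyperplane section of that ball.
This is twice the function used in \cite{Zr}, and $\E\,n_{\psi_\omega}(r)=r^2$.
Put
$$\mathcal E_{r,m}=\{n_{\psi_\omega}(r)\leq m\}\ \text{ if }m<r^2,\qquad
\mathcal E_{r,m}=\{n_{\psi_\omega}(r)\geq m\}\ \text{ if }m>r^2.$$

Let $a(x)=x-x\log x$. For $\theta\geq0$, $\theta\neq1$, the set
$\{x\geq0:a(x)>a(\theta)\}$ is an interval with one endpoint $\theta$. Call the
other endpoint $\theta_*$; the same conjugate parameter occurs in \cite{GN}.
Thus $\theta_*=e$ when $\theta=0$, and $\theta_*=0$ when $\theta\geq e$. Define
$$I_n(\theta)=\frac1{(n-1)!}\int_0^\infty x^{n-1}\big(a(x)-a(\theta)\big)^+dx,$$
$$n!\,\kappa_n(\theta)=\begin{cases}
\theta_*^n-\theta^n-(\theta_*-\theta)^n,&\theta<1,\\
\theta^n-\theta_*^n,&\theta>1.\end{cases}$$
We prove the following two theorems.

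\begin{theorem}\label{Main}
Let $n\geq2$ and $0<\delta<1$. Let $m\geq0$ be an integer such that
$\theta=m/r^2$ satisfies $\delta\leq|\theta-1|\leq1/\delta$. Then, as
$r\to\infty$,
\begin{align*}
-\log\Prob(\mathcal E_{r,m})={}&I_n(\theta)\,r^{2n+2}
+2\kappa_n(\theta)\,r^{2n}\log r\\
&-\frac{(2n-1)e^n}{2\,n!}\,r^{2n}\log\frac{r^2}{m+1}+O(r^{2n}),
\end{align*}
with an implied constant depending only on $n$ and $\delta$.
\end{theorem}

\begin{theorem}\label{Hole}
Let $n\geq2$, and let $Hole_r$ be the event that $\psi_\omega$ has no zeros in
$B(0,r)$. Then
$$-\log\Prob(Hole_r)=\frac{e^{n+1}}{(n-1)!\,(n+1)^2}\,r^{2n+2}
-\frac{(2n-1)e^n}{n!}\,r^{2n}\log r+O(r^{2n}).$$
\end{theorem}

By monotonicity in $m$, Theorem \ref{Main} gives for every fixed real
$\theta>0$, $\theta\neq1$,
$$-\log\Prob(\mathcal E_{r,\theta r^2})
=I_n(\theta)r^{2n+2}+2\kappa_n(\theta)r^{2n}\log r+O(r^{2n}).$$
The two-sided probability considered in \cite{Zr} is the sum of two such tails.
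The error has the size of the change in the leading term when $m$ moves by one.
We do not prove that the error divided by $r^{2n}$ converges, and we do not
treat the regimes $\theta\to1$ and $\theta\to\infty$.

Here is an informal explanation of $\kappa_n$. To bring the counting function
near $m$, one makes the homogeneous part $P$ of degree $m$ dominate, by
suppressing the degrees between $\theta r^2$ and $\theta_*r^2$. In one variable
Rouch\'e's theorem then fixes the number of zeros. In several variables $P$
vanishes somewhere on the sphere if $m>0$, and there it dominates nothing. The
variances of the competing terms must therefore be reduced by a further factor
$r^2$. Only the multiples of $P$ are exempt, and $\kappa_n(\theta)r^{2n}$
counts the other directions.

The upper bounds come from an entropy inequality which works one complex line
at a time, together with a $\dbar$-estimate for hypersurfaces that are nearly
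conical in a shell. The use of the spherical mean of $\log|\psi_\omega|$
follows \cite{ST,Zr}. The idea of turning a bound on this mean into a volume
bound by means of an evaluation determinant is Nishry's \cite{Ni}. The lower
bounds refine the dominant term construction of \cite{ST,Zr,Ni}.

\section{The link between the main terms and the homogeneous expansion}

Throughout, $n\geq2$, and $c,C$ are positive constants depending only on $n$
and $\delta$. The sphere $S$ carries its invariant probability measure
$\sigma$, and $\|\cdot\|_p$ is the norm of $L^p(\sigma)$. Integrals over the
unit circle $\T$ are normalized as well. We write
$R=\sum z_j\,\partial/\partial z_j$, which acts on slices as
$\lambda\,d/d\lambda$.

Let $N$ be large, put $f(z)=\psi_\omega(\sqrt N z)$, and let $\theta=m/N$ be in
the range of Theorem \ref{Main}. Let $\mathcal H_k\subset L^2(\sigma)$ be the
space of holomorphic homogeneous polynomials of degree $k$. Its dimension is
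$h_k=\binom{k+n-1}{n-1}$. Since $\|z^j\|_2^2=(n-1)!\,j!/(|j|+n-1)!$, we have
$$f=\sum_{k\geq0}f_k,\qquad f_k=\sqrt{b_k}\,\xi_k,\qquad
b_k=\frac{(n-1)!\,N^k}{(k+n-1)!},$$
where the $\xi_k$ are independent standard Gaussian vectors of $\mathcal H_k$.
Set
$$W=\{k:b_k>b_m\},\quad D=\max(W\cup\{m\}),\quad d=\sum_{k\in W}h_k,\quad
d_1=\frac{(D-m)^n}{n!},$$
$$\Sigma=\sum_{k\in W}h_k\log\frac{b_k}{b_m},\qquad
\Sigma^*=\Sigma+(d-d_1)\log N.$$

\begin{lemma}\label{Sums}
{\rm a)} $W$ is an interval of integers adjacent to $m$, with other endpoint
$\theta_*N+O(\log N)$. We have $D\leq CN$, $cN^n\leq d\leq CN^n$, and
$b_k\leq Cb_me^{-c\operatorname{dist}(k,W)}$ for $k\notin W$.

{\rm b)} $\Sigma^*=I_n(\theta)N^{n+1}+\kappa_n(\theta)N^n\log N
-\frac{(2n-1)e^n}{2\,n!}N^n\log\frac N{m+1}+O(N^n)$.

{\rm c)} Changing $N$ by $O(1)$, with $m$ fixed, changes $\Sigma^*$ by $O(N^n)$.
\end{lemma}

\begin{proof}
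We have $b_{k+1}/b_k=N/(k+n)$, and by Stirling's formula
$$\log\frac{b_k}{b_m}=N\big(a(k/N)-a(\theta)\big)
-\Big(n-\frac12\Big)\log\frac{k+1}{m+1}+O(1).$$
As $|a'|\geq c$ away from $1$, part a) follows. Consequently
$$d=\frac{|\theta_*^n-\theta^n|}{n!}N^n+O(N^{n-1}\log N),\quad
d-d_1=\kappa_n(\theta)N^n+O(N^{n-1}\log N).$$
Use $h_k=k^{n-1}/(n-1)!+O(N^{n-2})$ and $\sum_{k\leq D}|\log\frac{k+1}N|=O(N)$,
and compare a Riemann sum with its integral. This gives
$$\Sigma=I_n(\theta)N^{n+1}-\Big(n-\frac12\Big)d\log\frac N{m+1}+O(N^n).$$
Here $d$ may be replaced by $e^nN^n/n!$. Indeed the logarithm is bounded if
$\theta\geq\frac12$. For $\theta<\frac12$ it is at most
$\min(\log N,\log\frac1\theta)$, while $e-\theta_*\leq Ca(\theta)$. This proves
b). In c), each $\log(b_k/b_m)$ with $k\leq CN$ changes by $O(1)$, and hence so
do the endpoints of $W$.
\end{proof}

\section{Common results}

A function $\phi$ on $\T$ has a Fourier expansion $\sum\phi_j$. So does a
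function on $S$, through the action $\zeta\mapsto e^{i\vartheta}\zeta$. We call
$j$ the frequency. The letter $K$ will run over $1,2,4,\dots$. Fix a smooth
$\chi\geq 0$ supported in $[\frac12,2]$ with $\sum_K\chi(j/K)=1$ for $j\geq1$,
and let $\Delta_K^\pm$ be the Fourier multiplier $\chi(\pm j/K)$.

\begin{lemma}\label{Mult}
Let $\chi_1$ be a fixed smooth function supported in $[\frac13,3]$. The
multiplier $\chi_1(\pm j/K)t^{|j|}$ is convolution with a kernel whose
$L^1(\T)$ norm is at most $C$ if $K|\log t|\leq1$, and at most $Ct^{K/4}$ if
$0<t\leq1$.
\end{lemma}

\begin{proof}
By Poisson summation, the norm is at most a constant times the $C^2$ norm of
$x\mapsto\chi_1(x)t^{Kx}$.
\end{proof}

For an entire function $F\not\equiv0$ of one variable, put
$$\mu(F)=\int_\T\log|F|,\qquad\nu(F)=\max_{|\lambda|\leq2}\log|F|-\mu(F).$$

\begin{lemma}\label{Index}
{\rm a)} $F$ has at most $C\nu(F)$ zeros in $|\lambda|<\frac74$.

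{\rm b)} $\int_\T\big|\Delta_K^\pm\log|F|\big|\leq C\nu(F)/K$.

{\rm c)} Let $\frac12\leq t\leq\frac32$, with $F\neq0$ on $|\lambda|=t$. On
this circle, the Fourier coefficients of $RF/F$ of positive frequency are those
of a measure of mass at most $C\nu(F)$. The same holds for negative
frequencies. For the function $\lambda/(\lambda-\alpha)$, $|\alpha|\ne t$, both
statements hold with mass at most $1$.
\end{lemma}

\begin{proof}
Write $\max_{|\lambda|\leq2}\log|F|-\log|F|$ as the sum of the Green functions
of $\{|\lambda|<2\}$ with poles at the zeros $|\alpha|<\frac74$, plus a
nonnegative function harmonic in $|\lambda|<\frac74$. The means of these terms
over $\T$ add up to $\nu(F)$, and each Green function has mean at least
$\log\frac87$. This gives a). By Harnack's inequality it also gives
$$\log|F|=\text{const}+\sum_{|\alpha|<7/4}\log|\lambda-\alpha|+H,$$
with $H$ harmonic and $|H|\leq C\nu(F)$ in $|\lambda|\leq\frac53$. The
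contribution of $H$ satisfies b) and c). For $j\neq0$, the $j$-th coefficient
of $\log|\lambda-\alpha|$ on $\T$ is $-1/(2|j|)$ times that of a Poisson kernel
or of a point mass. On each half-line of frequencies,
$\lambda/(\lambda-\alpha)$ agrees with $0$ or with $\pm$ a Poisson kernel.
Together with Lemma \ref{Mult}, this proves b) and c).
\end{proof}

\begin{lemma}\label{SmallBall}
Let $q$ be a centered Gaussian polynomial of degree at most $CN$ with
$\E|q(\zeta)|^2\leq C$ on $S$. Then
$\Prob(\|q\|_\infty\leq\frac12)\geq e^{-C'N^n}$.
\end{lemma}

\begin{proof}
Let $|q|$ attain its maximum $M$ over $S$ at $\zeta$. Since
$|q(z)|\leq M|z|^{CN}$ for $|z|\geq1$, we have $|q|\leq C'M$ at all points
$(1+\lambda)\zeta+\zeta'$ with $\zeta'\perp\zeta$ and
$|\lambda|,|\zeta'|^2\leq1/N$. By the Schwarz lemma, $|q(z)|\geq M/2$ when
$z\in S$ and $|1-\langle z,\zeta\rangle|\leq c/N$. There is a fixed set of
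$O(N^n)$ points meeting all such neighborhoods \cite[\S5.1]{Ru}. It is enough
that $|\operatorname{Re}q|,|\operatorname{Im}q|\leq\frac18$ at these points.
Now apply \v{S}id\'ak's inequality \cite{Si}: centered, jointly Gaussian real
variables satisfy $\Prob(|X_i|\leq c\ \forall i)\geq\prod\Prob(|X_i|\leq c)$.
\end{proof}

\section{An estimate for probabilities in terms of complex lines}

\begin{deff}
A code on a countable set is a function $\ell\geq0$ with $\sum e^{-\ell}\leq1$.
\end{deff}

A random element $Y$ of such a set has Shannon entropy at most $\E\,\ell(Y)$.
For this and the other standard properties of entropy used below, see
\cite{CT}. We first describe the modulus of a slice with a short code. The
dyadic net in the proof is a classical device, cf.\ \cite{Lo}. Let
$\mathcal P$ denote the Poisson integral, and put $\rho=1-1/N$.

\begin{lemma}\label{Code}
There is a countable family of zero-free holomorphic functions $O$ on the unit
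disc, with a code $\ell(O)\geq\big|\log|O(0)|\big|$, which has the following
property. For every entire $F\not\equiv0$ and every integrable $\phi\geq0$ on
$\T$, some $O$ in the family satisfies:

{\rm i)} $\mathcal P[\log|F|+\phi]\leq\log|O|$ on $|\lambda|\leq\rho$;

{\rm ii)} $\log|O(0)|\leq\mu(F)+C(1+\int\phi)$;

{\rm iii)} $\ell(O)\leq C\big(N+\nu(F)+|\mu(F)|+N\int\phi\big)$;

{\rm iv)} the Taylor coefficients of $\log O$ of positive order are bounded by
$C(1+\nu(F)+\int\phi)$.
\end{lemma}

\begin{proof}
Let $u=\log|F|$ on $\T$, $\mu'=\lfloor\mu(F)\rfloor$ and
$\nu'=\lfloor\nu(F)\rfloor+1$. By Lemma \ref{Index},
$(\Delta_K^++\Delta_K^-)u$ lies in an $L^1$ ball of radius $C\nu'/K$ in a real
space of dimension at most $4K$. For $K\leq\nu'$, approximate it within
$K/\nu'$ by an element of a fixed net of cardinality at most $(C\nu'/K)^{8K}$.
The sum $u'$ of these elements has mean zero and satisfies
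$$\int|u-\mu'-u'|\leq C,\qquad\int|u'|\leq C\nu'.$$
Since $\sum_{K\leq\nu'}K\log(C\nu'/K)\leq C\nu'$, there are at most
$e^{C\nu'}$ possibilities for $u'$, given $\nu'$.

Put $\phi'=\phi+|u-\mu'-u'|$ and divide $\T$ into $\lceil N\rceil$ equal arcs.
Let $y_i$ be the mean of $\phi'$ on the $i$-th arc, rounded up to an integer,
and let $\phi''$ be the step function with values $y_i$. For
$|\lambda|\leq\rho$ the Poisson kernel varies by a bounded factor on each arc.
Hence $\mathcal P[\phi']\leq C_1\mathcal P[\phi'']$ there. Define $O$ by
$O(0)>0$ and
$$\log|O|=\mathcal P[\mu'+u'+C_1\phi''].$$
The family is indexed by $(\mu',\nu',u',(y_i))$, and
$\ell=C(N+|\mu'|+\nu'+\sum y_i)$ is a code if $C$ is large. Properties i)--iv)
follow, because $\int\phi''\leq C+\int\phi$.
\end{proof}

We return to the random function $f$. Put
$$t_*=\sqrt{\frac{m+n}N},\qquad
\beta_k=\frac{b_kt_*^{2k}}{b_mt_*^{2m}},\qquad
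X=\sum_k\beta_k\|\xi_k\|_2^2.$$
Since $\beta_m=1$ and $\beta_{k+1}/\beta_k=(m+n)/(k+n)$, we have
$\beta_k\leq1$ and $\sum h_k\beta_k\leq CN^n$. Write
$f_{<k}=(f_0,\dots,f_{k-1})$. The following is our first main lemma.

\begin{lemma}\label{Entropy}
Let $\mathcal B$ be an event on which $x-1\leq X/N^n<x$. Suppose that on
$\mathcal B$ we are given a random variable $Y$ with at most $e^H$ values, and
random elements $Y_\zeta$, $\zeta\in S$, of a countable set with a code $\ell$.
For $k\in W$ let
$$c_k(\zeta)=\gamma_k(\zeta)f_k(\zeta)+c_k^0(\zeta),$$
where $\gamma_k(\zeta)\neq0$ is determined by $(Y,Y_\zeta)$, $c^0_k(\zeta)$ is
determined by $(Y,Y_\zeta,f_{<k})$, and $\log|\gamma_k|$ is integrable on
$\mathcal B\times S$. Assume that on $\mathcal B$
$$\sum_{k\in W}|c_k(\zeta)|^2\leq C,\qquad
\int\ell(Y_\zeta)\,d\sigma\leq\ell_0,\qquad
\sum_{k\in W}h_k\int\log|\gamma_k|^{-2}d\sigma\leq\Gamma.$$
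Then
$$\log\Prob(\mathcal B)\leq
-\Sigma-d\log(N^nb_m)+\Gamma+H+h_D\ell_0-\tfrac12xN^n+C'N^n.$$
\end{lemma}

\begin{proof}
We may assume $\Prob(\mathcal B)>0$. Let $\Prob'$ be the probability measure
with density proportional to $e^{X/2}$. Since
$\E e^{X/2}=\prod(1-\beta_k/2)^{-h_k}\leq e^{CN^n}$,
\begin{equation}\label{tilt}
\log\Prob(\mathcal B)\leq\log\Prob'(\mathcal B)-\tfrac12xN^n+CN^n.
\end{equation}
In the rest of the proof, expectations and entropies refer to
$Q=\Prob'(\,\cdot\mid\mathcal B)$. Differential entropy $\Ent$ on $\C^h$ is
taken with respect to $\pi^{-h}$ times Lebesgue measure. All entropies below
are finite, because $Q$ has a bounded density with respect to a Gaussian
measure and the discrete variables have finite entropy for almost every
$\zeta$.

The relative entropy of $Q$ with respect to $\Prob'$ is
$-\log\Prob'(\mathcal B)$. Under $\Prob'$ the $\xi_k$ are independent, with
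densities at most $1$. Apply the chain rule and drop the nonnegative terms with
$k\notin W$. This gives
$\log\Prob'(\mathcal B)\leq\sum_W\Ent(\xi_k\mid f_{<k})$. The mutual
informations $I(f_k;Y\mid f_{<k})$ have sum at most $H$, so
\begin{equation}\label{chain}
\log\Prob'(\mathcal B)\leq
H+\sum_{k\in W}\big(\Ent(f_k\mid f_{<k},Y)-h_k\log b_k\big).
\end{equation}

Let $(e_i)$ be an orthonormal basis of $\mathcal H_k$. The mean of
$|\det(e_i(\zeta_j))|^2$ over $S^{h_k}$ is $h_k!$, so we may choose points
$\zeta_j$ at which it is at least $h_k!$. Its value does not change when one
unitary map is applied to all the points. Use the values at the rotated points
as coordinates, apply subadditivity of entropy, and average over the unitary
group:
\begin{equation}\label{sample}
\Ent(f_k\mid f_{<k},Y)\leq
h_k\int\Ent(f_k(\zeta)\mid f_{<k},Y)\,d\sigma(\zeta)-\log h_k!.
\end{equation}
Since $h\log(N^{n-1}/h)\leq N^{n-1}$, we have
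$\sum_W\log h_k!\geq(n-1)d\log N-CN^n$.

Fix $\zeta$. Conditioning also on $Y_\zeta$ lowers the entropy in the integral
by at most $I_k=I(f_k;Y_\zeta\mid f_{<k},Y)$, and
$\sum_kI_k\leq\E\,\ell(Y_\zeta)$. After this conditioning, $c_k(\zeta)$ is an
affine function of $f_k(\zeta)$. Comparing its law with the Gaussian of
variance $1/N$, we get
$$\Ent(f_k(\zeta)\mid f_{<k},Y)\leq
I_k+\E\log|\gamma_k(\zeta)|^{-2}-\log N+N\,\E|c_k(\zeta)|^2.$$
Multiply by $h_k\leq h_D\leq CN^{n-1}$, sum over $W$ and integrate over $S$. By
\eqref{sample},
$$\sum_{k\in W}\Ent(f_k\mid f_{<k},Y)\leq h_D\ell_0+\Gamma-nd\log N+CN^n.$$
Insert this in \eqref{chain} and \eqref{tilt}.
\end{proof}

\section{The second main lemma}

We now show that if $n_f$ is almost constant across a shell, then $Rf/f$ is
close to a holomorphic function on the whole ball. Let $\Pi$ be the Szeg\H{o}
projection and $\dbar_b$ the tangential Cauchy--Riemann operator on $S$. If
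$\dbar_b\phi$ is a measure, $\|\dbar_b\phi\|_1$ denotes its mass.

\begin{lemma}\label{Poincare}
If $\phi\in L^1(S)$ has all its frequencies in $(K/2,2K)$, or all of them in
$(-2K,-K/2)$, then
$$\|\phi-\Pi\phi\|_1\leq CK^{-1/2}\|\dbar_b\phi\|_1.$$
\end{lemma}

\begin{proof}
After convolution on the unitary group we may assume that $\phi$ is smooth.
Extend it by $\Phi(\lambda\zeta)=\sum\lambda^j\phi_j(\zeta)$. As $\Phi$ is
holomorphic along lines through $0$, the form $\dbar\Phi$ has only tangential
components. The circle action commutes with $\dbar_b$, so Lemma \ref{Mult}
gives
\begin{equation}\label{ext}
\int_S|\dbar\Phi(t\zeta)|\,d\sigma\leq
Ct^{-1}e^{-K|\log t|/4}\,\|\dbar_b\phi\|_1,
\end{equation}
for $t\leq1$ if the frequencies are positive, and for $t\geq1$ if they are
negative.

In the negative case $\Pi\phi=0$, and $\Phi$ vanishes at infinity. Since
$n\geq2$, each $\zeta\in S$ lies on a complex tangent line
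$\zeta+\lambda\zeta'$, where $\zeta'\perp\zeta$ and $|\zeta'|=1$. This line
avoids the open ball. The Cauchy--Pompeiu formula on it gives
$$|\phi(\zeta)|\leq
C\int_\C|\dbar\Phi(\zeta+\lambda\zeta')|\,\frac{d^2\lambda}{|\lambda|}.$$
Average over orthonormal pairs $(\zeta,\zeta')$ and use \eqref{ext}. The claim
follows from $\int_0^\infty(1+x^2)^{-1/2-K/8}dx\leq CK^{-1/2}$.

In the positive case we use the Henkin--Skoda estimate \cite{He,Sk}
\begin{equation}\label{HS}
\|\phi-\Pi\phi\|_1\leq C\int_{B(0,1)}|\dbar\Phi(y)|\,(1-|y|)^{-1/2}\,dV(y).
\end{equation}
With \eqref{ext} and $\int_0^1t^{K/4}(1-t)^{-1/2}dt\leq CK^{-1/2}$, it proves
the claim.

For completeness we recall why \eqref{HS} holds in the ball, cf.\ \cite{Ch}.
For $z\in S$ put
$$k_j(y)=\frac{\bar y_j-\bar z_j}{(1-\langle y,z\rangle)(1-\langle z,y\rangle)^n}.$$
Then $\sum\partial k_j/\partial\bar y_j=0$, and
$\sum y_jk_j=(1-\langle z,y\rangle)^{-n}$ on $S$. Apply the divergence theorem
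to $(\Phi-\phi(z))k_j$. Since $\Phi$ is Lipschitz, a smooth cutoff of the set
$|1-\langle z,y\rangle|<\varepsilon$ introduces an error
$O(\varepsilon^{1/2})$. Thus $\Pi\phi(z)-\phi(z)$ is a constant multiple of
$\int\sum k_j\,\partial\Phi/\partial\bar y_j\,dV$. Finally
$|k_j|\leq C|1-\langle z,y\rangle|^{-n-1/2}$, and the integral of this over
$z\in S$ is at most $C(1-|y|)^{-1/2}$, by \cite[1.4.10]{Ru}.
\end{proof}

Fix $\epsilon=\epsilon(\delta)\in(0,\frac14]$ with $|t_*-1|\geq2\epsilon$, and
set
$$(t_1,t_2)=\begin{cases}(1-\epsilon,\ 1+3/N),&m<N,\\
(1-3/N,\ 1+\epsilon),&m>N.\end{cases}$$
For an entire $f$ with $f(0)\neq0$, write
$$w=\frac{Rf}f=v+p,\qquad
p(\lambda\zeta)=\sum_{f_\zeta(\alpha)=0,\ t_1\leq|\alpha|<t_2}
\frac\lambda{\lambda-\alpha}.$$
Each slice of $v$ is holomorphic in $t_1<|\lambda|<t_2$. Its Fourier components
of nonpositive frequency are
\begin{equation}\label{powers}
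v_{-j}(\zeta)=\sum_{f_\zeta(\alpha)=0,\ |\alpha|<t_1}\alpha^j,\qquad j\geq0.
\end{equation}
For functions whose slices are holomorphic near $\T$ we use the norm
$$\tn{g}=\frac{\|Rg\|_1}N+\frac{\|g\|_1}{\log N}.$$

\begin{lemma}\label{Hartogs}
Suppose that $\int\nu(f_\zeta)\,d\sigma\leq CN$ and
$n_f(t_2)-n_f(t_1)\leq E$, where $1\leq E\leq\sqrt N$. Then there is a
holomorphic polynomial $A$ with
$$\tn{A}\leq C'N,\qquad\tn{v-A}\leq C'E\sqrt N.$$
If $m>N$, we can take $\deg A\leq2\sqrt N$.
\end{lemma}

\begin{proof}
Let $u=\log|f|$. Then $w=2Ru$ and
$\partial w/\partial\bar z_k=2\sum_jz_ju_{j\bar k}$, where $(u_{j\bar k})$ is a
positive semidefinite matrix of measures. The measure
$\sum z_j\bar z_ku_{j\bar k}$ is, up to bounded factors, the average of the
Laplacians of the slices of $u$. So its mass in $t_1<|z|<t_2$ is at most $CE$.
The trace $\sum u_{j\bar j}$ has mass $c_nt^{2n-2}n_f(t)$ in $B(0,t)$, and
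$n_f(t_2)\leq CN$ by Lemma \ref{Index}. Let $I\subset(t_1,t_2)$ be an open
interval of length $|I|\geq\epsilon/N$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{mass}
\int_{|z|\in I}|\dbar w|\leq C\sqrt{E(E+N|I|)}\leq CE\sqrt{N|I|}.
\end{equation}

Fix $K$ and a sign. If $K\leq N$, let $I\subset(t_1,t_2)$ have length
$\epsilon/K$ and one endpoint $1$. If $K>N$, let $I$ have endpoints $1\pm1/N$
and $1\pm2/N$. For $t\in I$, the multiplier $M_t=\chi(\pm j/K)t^{-j}$ has a
kernel of norm at most $Ce^{-cK/N}$, by Lemma \ref{Mult}. Define
$$\phi_K^\pm=\frac1{|I|}\int_IM_t[w(t\,\cdot)]\,dt$$
on $S$. We have $M_t[v(t\,\cdot)]=\Delta_K^\pm v$ for every $t\in I$. Lemma
\ref{Index} c), applied to $w$ and to the terms of $p$, therefore gives
\begin{equation}\label{pieces}
\|\phi_K^\pm\|_1\leq CNe^{-cK/N},\qquad
\|\phi_K^\pm-\Delta_K^\pm v\|_1\leq CEe^{-cK/N}.
\end{equation}
Since $|I|\geq\epsilon/K$, \eqref{mass} gives
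$\|\dbar_b\phi_K^\pm\|_1\leq CE\sqrt{NK}\,e^{-cK/N}$. By Lemma \ref{Poincare},
\begin{equation}\label{close}
\|\Delta_K^\pm v-\Pi\phi_K^\pm\|_1\leq CE\sqrt N\,e^{-cK/N}.
\end{equation}

For frequency zero, average $w(te^{i\vartheta}\zeta)$ over $\vartheta$ and over
$t\in(t_1,t_2)$. The result is an average of numbers of zeros. It is thus a
real function on $\C\mathbb P^{n-1}$, within $E$ of $v_0$ in $L^1$. Because it
is real, \eqref{mass} bounds the mass of its full gradient by $CE\sqrt N$. By
Poincar\'e's inequality there is a constant $A_0$ with
$\|v_0-A_0\|_1\leq CE\sqrt N$.

Let $A=A_0+\sum_{K\leq N^2}\Pi\phi_K^+$. By Bernstein's inequality, a function
$g$ with frequencies in $(-2K,2K)$ satisfies
$\tn{g}\leq(2K/N+1/\log N)\|g\|_1$. Also
$$\sum_K\Big(\frac{2K}N+\frac1{\log N}\Big)e^{-cK/N}\leq C.$$
So \eqref{pieces} and \eqref{close} give $\tn{v}\leq CN$ and
$\tn{v-A}\leq CE\sqrt N$, whence $\tn{A}\leq CN$.

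If $m>N$, the identity $\Delta_K^+v=M_t[v(t\,\cdot)]$ with $t$ near
$1+\epsilon$ gives $\|\Delta_K^+v\|_1\leq CNe^{-cK}$. We may then stop the sum
defining $A$ at $K\leq\sqrt N$.
\end{proof}

\section{Proof of the main results}

By Lemma \ref{Sums}, Theorem \ref{Main} is equivalent to the following
statement.

\medskip\noindent{\bf Theorem \ref{Main}.} {\it With $N=r^2$, we have
$\log\Prob(\mathcal E_{r,m})=-\Sigma^*+O(N^n)$.}

\begin{proof}[Proof of the upper bound]
By Lemma \ref{Sums} c) we may change $N$ by $O(1)$, decreasing $\delta$ if
necessary. Choose $N$ so that $r=t_2\sqrt N$ if $m<r^2$, and $r=t_1\sqrt N$ if
$m>r^2$. The event $\mathcal E_{r,m}$ is then $\{n_f(t_2)\leq m\}$ or
$\{n_f(t_1)\geq m\}$, respectively. All choices below can be made from
countable lists, so they may be taken measurable.

\smallskip
{\it Step 1. Splitting the event.}
Outside an event of probability $C\exp(-e^{2N})$ we have
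$|\omega_j|\leq e^N2^{|j|}$ for all $j$, and then
\begin{equation}\label{sup}
\max_{|z|\leq2}|f|\leq e^{CN}.
\end{equation}
This exceptional probability is less than $e^{-\Sigma^*}$. So we assume
\eqref{sup}, and also $f(0)\neq0$.

Let $L(t)=\int\log|f(t\zeta)|\,d\sigma$. By concavity of the logarithm,
$2L(t_*)\leq\log(b_mt_*^{2m}X)$. Jensen's formula then gives
$$2L(1)\leq\log(b_mX)-2\Xi,\qquad
\Xi=\int_{t_*}^1\big(m-n_f(t)\big)\frac{dt}t.$$
On $\mathcal E_{r,m}$ we have $\Xi\geq0$ in both cases. Hence what remains of
$\mathcal E_{r,m}$ is the union, over integers $x,s\geq1$, of its subsets
$\mathcal B_{x,s}$ on which
$$x-1\leq X/N^n<x,\qquad s-1\leq\tfrac12\log(xN^nb_m)-L(1)<s.$$
On $\mathcal B_{x,s}$ we have $\Xi\leq s$. Since $n_f$ is increasing and $t_*$
is at distance at least $\epsilon$ from $(t_1,t_2)$, this implies
\begin{equation}\label{flat}
|n_f(t_1)-m|+|n_f(t_2)-m|\leq Cs.
\end{equation}
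Also $L(1)\geq-CN-s$, so by \eqref{sup}
\begin{equation}\label{tame}
\int\big(\nu(f_\zeta)+|\mu(f_\zeta)|\big)\,d\sigma\leq C(N+s).
\end{equation}
It suffices to prove the following bound, which can be summed over $x$ and $s$:
\begin{equation}\label{goal}
\log\Prob(\mathcal B_{x,s})\leq-\Sigma^*-\tfrac14xN^n-\tfrac12sd+CN^n.
\end{equation}

\smallskip
{\it Step 2. The case $s\geq2\log N$.}
Let $Y$ be constant, and let $Y_\zeta=O$ be given by Lemma \ref{Code} for
$F=f_\zeta$ and $\phi=0$. Let $c_k(\zeta)$ be the Taylor coefficients of
$f_\zeta/O$, so that $\gamma_k=1/O(0)$. Since $|f_\zeta/O|\leq1$ on
$|\lambda|\leq\rho$, we have $\sum_{k\leq D}|c_k|^2\leq\rho^{-2D}\leq C$.
Lemma \ref{Entropy} applies with $H=0$, $\ell_0=C(N+s)$ and
$\Gamma=d\log(xN^nb_m)-2sd+CN^n$. It gives
$$\log\Prob(\mathcal B_{x,s})\leq
-\Sigma+d\log x-\tfrac12xN^n-2sd+CsN^{n-1}+CN^n.$$
As $\Sigma^*\leq\Sigma+d\log N\leq\Sigma+sd/2$, this proves \eqref{goal}.

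\smallskip
{\it Step 3. The case $s<2\log N$: an approximate differential equation.}
By \eqref{flat} and \eqref{tame}, Lemma \ref{Hartogs} applies with $E=Cs$. Let
$A$ be the resulting polynomial, and put $J=D-m+N^{7/8}$.

Consider the space of polynomials modulo those having only terms of degree
greater than $J$, with the quotient norm of $\tn{\cdot}$. Its complex dimension
is $d_1+O(N^{n-1/8})$. A ball of radius $CN$ in it has a $\sqrt N$-net with at
most $e^H$ elements, where
$$H=d_1\log N+CN^n.$$
We can therefore write $A=A^0+A'+A''$, where $A^0$ belongs to a fixed list of
at most $e^H$ polynomials, $A''$ has only terms of degree greater than $J$, and
$$\tn{A^0}+\tn{A''}\leq CN,\qquad\tn{A'}\leq C\sqrt N.$$
If $m>N$, then $\deg A\leq J$. In that case we take the net among the
polynomials of degree at most $J$, and $A''=0$. By moving a bounded constant
between $A^0$ and $A'$, we arrange that $|\operatorname{Im}A^0(0)|\geq1$. Then
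\begin{equation}\label{diag}
\sum_{k\in W}h_k\log\frac N{|k-A^0(0)|}\leq CN^n.
\end{equation}
Let $Y=A^0$.

Put $\widetilde A=A^0+A''$ and $\eta=w-\widetilde A=(v-\widetilde A)+p$.
Consider the entire function
$$G=(R-\widetilde A)^2f=(R\eta+\eta^2)f.$$
The operator is squared in order to avoid losing the factor $\log N$ in the
second of the bounds
$$\|R(v-\widetilde A)\|_1\leq CsN^{3/2},\qquad
\|v-\widetilde A\|_1\leq Cs\sqrt N\log N.$$
Since $\int_\T|\lambda-\alpha|^{-2/3}\leq C$, \eqref{flat} gives
$\int(|Rp|^{1/3}+|p|^{2/3})\,d\sigma\leq Cs$. Therefore
$$\int|G/f|^{1/3}d\sigma\leq C\Lambda^{1/3},\qquad\text{where }\Lambda=s^3N^{3/2}.$$
Thus $\phi=\log^+(|G/f|/\Lambda)$ satisfies $\int\phi\,d\sigma\leq C$.

For each $\zeta$, let $O$ be given by Lemma \ref{Code} for $f_\zeta$ and the
slice $\phi_\zeta$. By subharmonicity,
\begin{equation}\label{dom}
|f_\zeta/O|\leq1,\qquad|G_\zeta/O|\leq\Lambda\qquad\text{on }|\lambda|\leq\rho.
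\end{equation}

\smallskip
{\it Step 4. Removing $A''$.}
Let $F=f_\zeta/O=\sum F_i\lambda^i$ and $U=RO/O$. Let $c_k'$ and $c_k''$ be the
Taylor coefficients of
$$\frac{((R-A^0)^2f)_\zeta}O=(R+U-A^0_\zeta)^2F\quad\text{and}\quad
\frac{G_\zeta}O=(R+U-A^0_\zeta-A''_\zeta)^2F.$$
By \eqref{dom}, $\sum_{k\leq D}|c_k''|^2\leq C\Lambda^2$. We want a similar
bound for $c'_k$.

Put $T=1+\nu(f_\zeta)/N+\int_\T\phi_\zeta$, so that $\int T\,d\sigma\leq C$. Up
to order $D$, the coefficients of $F$ are bounded by $C$, and those of $U$ by
$N^CT$, by Lemma \ref{Code} iv). Those of $A^0_\zeta$ and $A''_\zeta$ are
bounded by $N^C$, since the reproducing kernel of $\mathcal H_k$ is bounded by
$h_k$. Every term in $c_k'-c_k''$ contains a coefficient of $A''_\zeta$, and
$D-J=m-N^{7/8}$. Hence, for $k\leq D$,
\begin{equation}\label{diff}
|c_k'|\leq N^CT^2,\qquad|c_k'-c_k''|\leq N^CT\max_{0\le i<m-N^{7/8}}|F_i|,
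\end{equation}
where an empty maximum is zero. If $m>N$ then $c_k'=c_k''$, and we call every
$\zeta$ good.

Suppose that $m<N$, and put $t_3=\sqrt{t_1}$. Call $\zeta$ good if
\begin{equation}\label{good}
|v_0(\zeta)-m|+\sum_{j\geq1}t_3^{-j}|v_{-j}(\zeta)|\leq N^{5/6}.
\end{equation}
The norms $\|v_0-A(0)\|_1$ and $\|v_{-j}\|_1$, $j\geq1$, are at most
$\|v-A\|_1\leq C\sqrt N\log^2N$. By \eqref{powers} and \eqref{flat}, we also
have $\int v_0\,d\sigma=m+O(s)$ and $\|v_{-j}\|_1\leq CNt_1^j$. Taking a
geometric mean, we obtain
$$t_3^{-j}\|v_{-j}\|_1\leq C\min\big(N^{3/4}\log N,\ Nt_3^j\big).$$
So the left side of \eqref{good} has mean $O(N^{3/4}\log^2N)$, and the points
which are not good have measure $O(N^{-1/12}\log^2N)$.

By \eqref{dom}, $|F|$ is bounded by the modulus of the Blaschke product of the
disc $|\lambda|<\rho$ formed with the zeros $|\alpha|<t_1$ of $f_\zeta$. Expand
its logarithm using \eqref{powers}. For good $\zeta$ and $|\lambda|=t_3$ we get
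\begin{align*}
\log|F(\lambda)|&\leq v_0\log\frac{t_3}\rho
-\operatorname{Re}\sum_{j\geq1}\frac{v_{-j}}{j\lambda^j}
\big(1-(t_3/\rho)^{2j}\big)\\
&\leq m\log t_3+CN^{5/6}.
\end{align*}
By Cauchy's estimate, the maximum in \eqref{diff} is then at most
$\exp(-cN^{7/8})$.

In both cases, let $l_\zeta\geq0$ be the least integer with
$\sum_{k\leq D}|c_k'|^2\leq e^{2l_\zeta}\Lambda^2$. We have shown that
$l_\zeta\leq C+\log T$ for good $\zeta$, and $l_\zeta\leq C\log N+2\log T$ for
all $\zeta$. Hence $\int l_\zeta\,d\sigma\leq C$.

\smallskip
{\it Step 5. Conclusion.}
Take $Y_\zeta=(O,l_\zeta)$, with the code $\ell(O)+l_\zeta+1$, and take
$c_k=e^{-l_\zeta}c_k'/\Lambda$. These variables have the form required in Lemma
\ref{Entropy}, with
$$\gamma_k=\frac{(k-A^0(0))^2}{e^{l_\zeta}\Lambda\,O(0)}.$$
By Lemma \ref{Code}, \eqref{tame} and \eqref{diag}, we may take $\ell_0=CN$ and
$$\Gamma=d\log(xN^nb_m)-2sd+2d\log\Lambda-4d\log N+CN^n.$$
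Now $2\log\Lambda-4\log N=6\log s-\log N$ and $H=d_1\log N+CN^n$. So
$$\log\Prob(\mathcal B_{x,s})\leq
-\Sigma^*+d(\log x+6\log s-2s)-\tfrac12xN^n+CN^n,$$
which implies \eqref{goal}.
\end{proof}

\begin{proof}[Proof of the lower bound]
Take $N=r^2$. We construct a law $Q$ for $f$ under which $\mathcal E_{r,m}$ has
probability at least $e^{-CN^n}$, and then estimate the density of $Q$.

\smallskip
{\it Step 1. The law $Q$.}
Suppose first that $m\geq1$. Let $m'=m-1$ if $m<N$, and $m'=m+1$ if $m>N$. Put
$$V=N^nb_m,\qquad\tau=b_{m'}/b_m,\qquad b_*=c_0\tau b_m/N,$$
where $c_0\in(0,1)$ will be chosen small. Thus $\tau=(m+n-1)/N$ or
$\tau=N/(m+n)$, and $1/N\leq\tau\leq1$. Let
$\mathcal V=\bigoplus_{2\leq j\leq D-m}\mathcal H_j$, which is zero if $m>N$.
Its dimension is $d_1+O(N^{n-1})$. Let $Q$ be the law of
$$f=P(1+q)+g,\qquad P=P_m+P_{m'},\qquad g=\sum_{k\neq m,m'}g_k.$$
Here $P_k,g_k\in\mathcal H_k$ and $q\in\mathcal V$ have independent centered
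complex Gaussian coordinates in orthonormal bases. The variances are
$N^nb_k/h_k$ for $P_k$, $\min(b_k,b_*)$ for $g_k$, and $N^{-n}$ for $q$. If
$m=0$, we use the same definition with $P=P_0$, no index $m'$, and
$b_*=N^{-2n}$.

By Lemma \ref{Sums} a), $b_k$ decays geometrically outside $W$, and only
$O(\log N)$ indices outside $W$ have $b_k>b_*$. Choose $k_0\leq CN$ larger than
all these indices and than $D+1$.

By Lemma \ref{SmallBall}, $\|q\|_\infty\leq\frac12$ with probability at least
$e^{-CN^n}$. In Steps 2 and 3 we fix such a $q$. Then $1+q$ has no zeros in the
closed ball, and $\|Rq\|_\infty\leq CN$ by Bernstein's inequality.

\smallskip
{\it Step 2. Adding $g$ changes the counting function very little.}
Let $m\geq1$. On $S$ we have $\E|g|^2\leq Cc_0\tau V/N$ and
$\E|Rg|^2\leq C\tau VN$. Fix $\zeta$, and consider the map
$$F(y,\vartheta)=\big(P(1+q)+yg\big)(e^{i\vartheta}\zeta),\qquad0\leq y\leq1.$$
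Each of its values is a centered complex Gaussian of variance at least $V/4$.
Moreover
$$\partial_\vartheta F=i\Big(m+\frac{Rq}{1+q}\Big)F+F^\sharp,\qquad
\E|F^\sharp|^2\leq C\tau VN,$$
because $P_m$ does not appear in $F^\sharp$.

Let $\Delta$ be the difference between the numbers of zeros of $f_\zeta$ and
$P_\zeta$ in the unit disc. Almost surely $F\neq0$ on the two boundary circles,
and their winding numbers differ by $\Delta$. So $F$ takes every small value at
least $|\Delta|$ times. By the area formula,
$$|\Delta|\leq\liminf_{\varepsilon\to0}\frac1{\pi\varepsilon^2}
\iint_{|F|<\varepsilon}|g|\,\big(|F^\sharp|+CN\varepsilon\big)\,dy\,d\vartheta.$$
Conditioning on $F=0$ does not increase Gaussian second moments. Fatou's lemma
and the Cauchy--Schwarz inequality therefore give
$\E|\Delta|\leq C\sqrt{c_0}\,\tau$. We fix $c_0$ so small that
\begin{equation}\label{KR}
\E\,|n_f(1)-n_P(1)|\leq\tau/8.
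\end{equation}

\smallskip
{\it Step 3. The event $\mathcal E_{r,m}$ under $Q$.}
For a large constant $C_2$, let $\mathcal G$ be the event
$$\int\log|P_m|^2d\sigma\geq\log V-C_2,\qquad
\frac{\|P_m\|_2^2}{b_m}+\frac{\|P_{m'}\|_2^2}{b_{m'}}\leq C_2N^n.$$

Let $m\geq1$. The slices of $P$ are binomials, so almost surely
$$n_P(1)=m+(m'-m)\,\sigma\{|P_{m'}|>|P_m|\}.$$
For fixed $\zeta$, the event $|P_{m'}(\zeta)|>|P_m(\zeta)|$ has probability
$\tau/(1+\tau)\geq\tau/2$. We claim that, given this event, $\mathcal G$ has
probability at least $\frac12$. Indeed, the conditional means of
$|P_k(\zeta)|^2/(N^nb_k)$, $k=m,m'$, are at most $4$, and the remaining
coordinates of $P_k$ are unaffected. Also, given $P_m(\zeta)$, the value
$P_m(\zeta')$ is Gaussian with variance at least
$V(1-|\langle\zeta',\zeta\rangle|^2)$. So the conditional mean of
$\int\log^-(|P_m|^2/V)\,d\sigma$ is bounded. Markov's inequality proves the
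claim.

By \eqref{KR}, the variable
$$Z=\mathbf 1_{\mathcal G}\,|n_P(1)-m|-|n_f(1)-n_P(1)|\leq1$$
has mean at least $\tau/4-\tau/8$. Thus $Z>0$ with probability at least
$1/(8N)$, and in that case both $\mathcal G$ and $\mathcal E_{r,m}$ occur.

If $m=0$, then $\E\|g\|_\infty\leq\sum h_k\min(b_k,b_*)^{1/2}\leq C$. With
probability at least $c$ we have $N^n\leq|P_0|^2\leq2N^n$ and
$\|g\|_\infty<|P_0|/2$. Then $f$ has no zeros in the ball, and again
$\mathcal G$ and $\mathcal E_{r,m}$ occur.

In either case $\sum_{k\leq k_0}\|g_k\|_2^2/b_k\leq CN^n$, except with
probability $e^{-N^n}$. The degrees of $Pq$ lie in $W$, where $b_k>b_m$, and
$\|Pq\|_2^2\leq CN^nb_m$ on $\mathcal G$. Integrating over $q$, we conclude
that
\begin{equation}\label{Qprob}
Q(\mathcal F)\geq e^{-CN^n},\qquad
\mathcal F=\mathcal E_{r,m}\cap\mathcal G\cap
\Big\{\sum_{k\leq k_0}\|\xi_k\|_2^2\leq CN^n\Big\},
\end{equation}
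where $\xi_k=f_k/\sqrt{b_k}$ as before. Note that $f_m=P_m$ and
$f_{m'}=P_{m'}$, so that $\mathcal F$ is determined by $f$.

\smallskip
{\it Step 4. The density of $Q$.}
Under $Q$, the $\xi_k$ with $k>k_0$ have their original law and are independent
of the others. We bound the density of $(\xi_k)_{k\leq k_0}$, normalized as in
Lemma \ref{Entropy}. The density of $(\xi_m,\xi_{m'})$ is at most $1$.

Given $P$, the other $f_k$ are jointly Gaussian. Their covariance is the
diagonal matrix with entries $\min(b_k,b_*)$, plus $N^{-n}MM^*$, where
$M:\mathcal V\to\bigoplus_W\mathcal H_k$ is multiplication by $P$. The diagonal
part equals $b_*$ on $W$. So the second summand multiplies the determinant by
at least $\det\big(M^*M/(N^nb_*)\big)$.

Let $(e_i)$ be an orthonormal eigenbasis of $M^*M$. By unitary invariance,
$\sum|e_i|^2=\dim\mathcal V$ on $S$. Jensen's inequality gives, on
$\mathcal G$,
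\begin{align*}
\log\det M^*M=\sum_i\log\int|P|^2|e_i|^2d\sigma
&\geq\dim\mathcal V\int\log|P|^2d\sigma\\
&\geq\dim\mathcal V\,(\log V-C_2).
\end{align*}
In the last step we used
$\mu(P_\zeta)=\log\max(|P_m(\zeta)|,|P_{m'}(\zeta)|)$. Hence, on $\mathcal G$,
the logarithm of the density is at most
$$\sum_kh_k\log^+\frac{b_k}{b_*}-\dim\mathcal V\,\log\frac{b_m}{b_*}+CN^n
\leq\Sigma+(d-d_1)\log\frac{b_m}{b_*}+C'N^n.$$
This is $\Sigma^*+O(N^n)$. Indeed, for $m\geq1$ we have
$\log(b_m/b_*)=\log N+\log(1/\tau)+O(1)$. If $m>N$, then $\tau\geq c$. If
$m<N$, then $|d-d_1|\leq C(m+1)N^{n-1}$. This gives
$(d-d_1)\log(1/\tau)=O(N^n)$ when $m\geq1$, and $(d-d_1)\log N=O(N^n)$ when
$m=0$.

The original Gaussian density is at least $e^{-CN^n}$ on $\mathcal F$. With
\eqref{Qprob} we obtain
$$\Prob(\mathcal E_{r,m})\geq e^{-\Sigma^*-CN^n}Q(\mathcal F)
\geq e^{-\Sigma^*-C'N^n}.$$
\end{proof}

The hole probability is the endpoint of the range covered by Theorem
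\ref{Main}.

\begin{proof}[Proof of Theorem \ref{Hole}]
A complex hypersurface which meets the open ball has positive volume there, so
$Hole_r=\mathcal E_{r,0}$. Apply Theorem \ref{Main} with $m=0$. We have
$\kappa_n(0)=0$ and
$$I_n(0)=\frac1{(n-1)!}\int_0^ex^n(1-\log x)\,dx
=\frac{e^{n+1}}{(n-1)!\,(n+1)^2}.$$
\end{proof}

\end{document}
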